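\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent{\bf #1}.\ }{\hspace*{\fill}\rule{1ex}{1.4ex}\par\smallskip}
\numberwithin{equation}{section}
\def\pr{\mathbb P}\def\ex{\mathbb E}
\def\d{\delta}\def\e{\varepsilon}\def\th{\theta}\def\vt{\vartheta}
\def\k{\kappa}\def\l{\lambda}\def\s{\sigma}\def\f{\varphi}\def\D{\Delta}
\def\by{\bar y}\def\gg{\mathcal G}\def\ee{\mathcal E}\def\aa{\mathcal A}
\def\LL{\mathcal L}\def\rr{\mathcal R}\def\kk{\mathcal K}\def\bb{\mathcal B}

\begin{document}
\title{Invasion and fixation in structured metapopulation models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The fitness of a mutant in a structured metapopulation is computed from a branching process, which describes the mutant only while it is rare. We show that, for a mutant close to the resident, the fitnesses of the two types when rare also govern its ultimate fate in the full stochastic model. Patch sizes are random and unbounded, and the rates may depend on the traits of all the occupants of a patch. The fixation probability is shown to obey Kimura's formula, with Hamilton's inclusive fitness effect as selection coefficient, whatever the relation between the number of patches and the strength of selection; a second order formula holds at singular strategies. Invasion leads to substitution or to prolonged coexistence, according as the resident is unable or able to invade in return. With recurrent mutation, the trait follows the canonical equation of adaptive dynamics.
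\end{abstract}

\noindent{\it Keywords:} metapopulation, fixation probability, kin selection, adaptive dynamics\\
{\it AMS subject classification:} 92D15, 92D40, 60J27\\
{\it Running head:} Fixation in metapopulations

\section{Introduction}

Metz \& Gyllenberg (2001) proposed judging a rare mutant in a structured metapopulation by the mean number~$R$ of migrants to which one mutant migrant gives rise. Barbour \& Luczak [BL]~(2015) justified the underlying branching approximation over fixed time intervals, in a model with $N$ patches of unbounded size, and asked what happens over longer ones. The use made of~$R$ in evolutionary theory depends on the answer, since it is supposed that a successful invader replaces the resident, and that repeated replacements move the trait along the gradient of~$R$. Neither statement follows from a branching approximation. Replacement takes a time that grows with~$N$, and selection may be weaker than the random fluctuations in the resident population. Moreover, mutants share patches with their relatives, and so interact with one another however rare they are.

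Several parts of the picture are known. Kimura's (1962) formula was adapted to subdivided populations by Whitlock (2003) and Roze \& Rousset (2003), using diffusion approximations. Limit theorems for groups of fixed size, with selection of order~$1/N$, are given by Wakeley (2003) and Lessard (2009). The connection of~$R$ with Hamilton's (1964) inclusive fitness is due to Ajar (2003), and Rousset \& Ronce (2004) computed the inclusive fitness effect when patch sizes fluctuate. For deterministic equations, substitution and coexistence of similar types are treated by Geritz (2005) and Cantrell, Cosner \& Lam (2017), and substitution in metacommunities by Priklopil \& Lehmann (2021). For stochastic well mixed populations, Champagnat (2006) and Champagnat \& M\'el\'eard (2011) derived the substitution process and the canonical equation of Dieckmann \& Law (1996). Baar, Bovier \& Champagnat (2017) did so in a single limit, for mutation steps larger than $N^{-1/2+\alpha}$, and Boenkost {\it et al.}\ (2021) established Haldane's formula for Cannings models under moderate selection. Lambert {\it et al.}\ (2025) treat patches of fixed size, with migration so rare that each patch is monomorphic.

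In this paper, we follow a mutant at a small distance~$\d$ from the resident until it is lost or fixed, in a metapopulation with stochastic local demography, migration at rates of order one and general social interactions. Let $\rho$ and~$\rho'$ be the growth rates of each type when rare in a population of the other. Theorem~\ref{T1} makes precise the formula
\[
 \pr[\mbox{fixation}]\ \approx\ \frac vN\left\{\int_0^1\exp\Bigl(-\frac{2N}\omega\bigl[\rho p-\tfrac12(\rho+\rho')p^2\bigr]\Bigr)dp\right\}^{-1},
\]
in which the reproductive value~$v$ and the variance~$\omega$ are computed from the resident population alone. It covers directional selection for $\d\to0$ at any speed, and also the case in which the selection gradient vanishes and $\d$ is of order $N^{-1/2}$. Theorem~\ref{T2} determines the outcome of invasion for fixed small~$\d$, and Theorem~\ref{T3} gives the canonical equation, for steps as small as~$1/N$. As far as we know, none of these had been proved for a stochastic model of this kind.

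The main tool is a corrected mutant frequency, which behaves like a one dimensional diffusion even when there is only one mutant. Its construction combines Katzenberger's (1991) projection along the neutral flow with the perturbed test functions of Papanicolaou, Stroock \& Varadhan (1977). The theorems are deduced from it in Section~\ref{main}, and the construction is carried out in Section~\ref{red}. Section~\ref{exs} gives two examples.

\section{Main results}\label{main}

There are $N$ patches and a pool of migrants. Each animal has a trait in a compact convex set $\kk\subset\mathbb R^d$, which its offspring inherit. With $n$ denoting the number of occupants of the patch concerned, the transitions are
$$
\begin{array}{rll}
{\rm I}:&\mbox{an occupant gives birth within the patch}&\mbox{at rate }\l_n;\\
{\rm II}:&\mbox{an occupant gives birth to a migrant}&\mbox{at rate }\beta_n;\\
{\rm III}:&\mbox{an occupant dies}&\mbox{at rate }\mu_n;\\
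{\rm IV}:&\mbox{an occupant becomes a migrant}&\mbox{at rate }\nu_n;\\
{\rm V}:&\mbox{a catastrophe kills all the occupants}&\mbox{at rate }\gamma_n;\\
{\rm VI}:&\mbox{a given migrant settles in a given patch}&\mbox{at rate }N^{-1}\s_n;\\
{\rm VII}:&\mbox{a migrant dies}&\mbox{at rate }\zeta.
\end{array}
$$
The {\it participants\/} in an event are the occupants of the patch in I--VI, and the migrant in VI and~VII. Except in~V, one of them is the {\it actor}. Each rate is a function of the traits of the participants, symmetric in all but the actor. We write $\hat\mu_n:=\mu_n+\nu_n$ and $\hat\beta_n:=\beta_n+\nu_n$, and make three assumptions.

\smallskip\noindent{\bf (A1)} The rate functions are~$C^3$. They and their first three derivatives, as multilinear forms for the maximum norm, are bounded uniformly in~$n$.

\smallskip\noindent{\bf (A2)} For some $c_0>0$ and~$n_0$, and for all traits, $\zeta\ge c_0$, $\mu_n\ge c_0$ for $n\ge1$, and $\hat\mu_n\ge\l_n+c_0$ for $n\ge n_0$.

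\smallskip Let $y_n$ be the proportion of patches of size~$n$, and $Ny_D$ the number of migrants. If every animal has trait~$z$, the drift equations are
\begin{equation}\label{ode}
 \dot y_n=(yQ(y_D))_n,\qquad \dot y_D=\sum_ny_n(n\hat\beta_n-y_D\s_n)-\zeta y_D,
\end{equation}
where $Q(y_D)$ generates the {\it size chain}, which jumps from $n$ to $n+1$, $n-1$ and~$0$ at rates $n\l_n+y_D\s_n$, $n\hat\mu_n$ and~$\gamma_n$. Given an equilibrium~$\by$, put $\varrho(n):=n\hat\beta_n-\by_D\s_n$, $a:=\zeta+\sum_n\by_n\s_n$ and
\[
 g(t):=\sum_n\by_n\s_n\bigl\{(e^{tQ(\by_D)}\varrho)(n+1)-(e^{tQ(\by_D)}\varrho)(n)\bigr\}.
\]
The characteristic function of the linearized equations is $\chi(w):=w+a-\hat g(w)$, where $\hat g$ is the Laplace transform. The third assumption is linear stability.

\smallskip\noindent{\bf (A3)} For each $z\in\kk$, there is an equilibrium $\by=\by(z)$, with $\by_D$ positive and continuous in~$z$, such that $\chi$ has no zero in ${\rm Re}\,w\ge0$.

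\smallskip Now suppose that there are residents, with trait~$z$, and mutants, with trait~$z'$, and set $\d:=|z'-z|$. The state~$x$ consists of the proportions~$x_{nj}$ of patches with $n$ occupants, $j$ of them mutants, and the numbers $x_R$ and~$x_M$ of resident and mutant migrants, divided by~$N$. It determines~$y$. We write $\LL$ for the generator, $\tau$ for the time at which one of the types disappears, and $\pi_N$ for the probability that the mutant outlives the resident. The norm $\|\cdot\|_k$, on the space~$\ell_k$, is the $\ell^1$ norm with weight $(n+1)^k$ for patches of size~$n$ and weight~$1$ for migrants. As $N\to\infty$, the traits may vary with~$N$, and we assume that
\begin{equation}\label{IC}
 \|y(0)-\by(z)\|_k\to0\quad\mbox{for each }k.
\end{equation}
Unless otherwise stated, the generic constants $c,C>0$ do not depend on $N$, $z$ or~$z'$.

While the mutants are rare, they resemble the following branching process~$\bb$. A mutant migrant dies at rate~$\zeta$, and settles among $n$ residents at rate $\by_n\s_n$. The patch then evolves according to I--V, receives residents at rate $\by_D\s_n$, and is discarded when it holds no mutants. The mutant migrants that it emits are the offspring of the original one. Let $R$ be their mean number, $\rho$ the Malthusian parameter, and $q$ the extinction probability starting from one migrant. Then $\rho$ has the sign of $R-1$, and $q<1$ if and only if $\rho>0$. Define~$\rho'$ by exchanging $z$ and~$z'$.

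The remaining quantities refer to the residents at equilibrium. The {\it reproductive values\/} $v_D$ of a migrant and $v_n$ of an occupant of a patch of size~$n$ are defined as follows: $v_n/v_D$ is the mean number of migrants that the occupant and its descendants in the patch produce or become, and $\by_Dv_D+\sum_nn\by_nv_n=1$. The {\it relatedness\/}~$r_n$ is the probability that two distinct occupants of a patch of size~$n$ descend from the same settler. Let $E$ run over the kinds of event and the patch sizes, and let $\alpha_E$ be the rate function. Let $w_E$ be $n\by_n$ for I--IV, $\by_n$ for~V, $\by_D\by_n$ for~VI and $\by_D$ for~VII. For participants $a,b$, put $r_{aa}:=1$, $r_{ab}:=r_n$ for distinct occupants, and $r_{ab}:=0$ otherwise. Let $\D_{Eb}$ be the change in the reproductive value of~$b$ caused by the event, plus the value of any offspring born to it. With $\nabla_a$ the gradient in the trait of~$a$, define
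\begin{equation}\label{som}
 s:=\sum_Ew_E\sum_{a,b}(\nabla_a\alpha_E)\,r_{ab}\,\D_{Eb},\qquad
 \omega:=\sum_Ew_E\alpha_E\sum_{a,b}\D_{Ea}\,r_{ab}\,\D_{Eb}.
\end{equation}
Thus $s$ is the inclusive fitness effect. We show in Section~\ref{det} that $c\le\omega\le C$, and that, for small~$\d$, the parameters $\rho$ and~$\rho'$ exist and satisfy Hamilton's rule
\begin{equation}\label{ham}
 \rho=s\cdot(z'-z)+O(\d^2),\qquad\rho'=-s\cdot(z'-z)+O(\d^2).
\end{equation}
Finally, put $\th:=2N\rho/\omega$, $\th':=2N\rho'/\omega$, $\vt(p):=\th(1-p)-\th'p$ and
\[
 \Gamma(\th,\th'):=\Bigl\{\int_0^1\exp\Bigl(-\int_0^p\vt(t)\,dt\Bigr)dp\Bigr\}^{-1}.
\]
With $\e:=\d+N^{-1/2}$, and $C_1$ the constant of Proposition~\ref{P2} below, our error term is
\[
 \k:=4C_1\{N\d^3+\e(1+|\th|+|\th'|)\}.
\]

\begin{theorem}\label{T1}
There is a $\d_0>0$ with the following property. Assume {\rm(\ref{IC})} and $\d\le\d_0$, and start with one mutant, in a fixed position $*\in\{D,1,2,\ldots\}$. Suppose that, for some $0\le b=O(\log N)$, either $\vt\ge\k-b$ on $[0,1]$ or $\vt\le b-\k$ on $[0,1]$. Then, for each~$A$ and all large~$N$, we have $\pr[\tau>e^{4b}N^3]\le N^{-A}$ and
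\begin{align*}
 N\pi_N/v_*&\le\{1+O(\d)+o(1)\}\,\Gamma(\th+\k,\th'-\k)+N^{-A},\\
 N\pi_N/v_*&\ge\{1-O(\d)-o(1)\}\,\Gamma(\th-\k,\th'+\k)-N^{-A}.
\end{align*}
\end{theorem}

\begin{corollary}\label{C1}
Assume {\rm(\ref{IC})}, start with one mutant in position~$*$, and let $\d\to0$.

\noindent{\rm(i)} If $|s\cdot(z'-z)|\ge c\d$, then, with $\th_0:=2Ns\cdot(z'-z)/\omega$,
\[
 N\pi_N=v_*\frac{\th_0}{1-e^{-\th_0}}\{1+o(1)\}+o(1).
\]
{\rm(ii)} If $N\d^3\to0$ and $|\th|+|\th'|=O(\log N)$, then $N\pi_N\sim v_*\Gamma(\th,\th')$.
\end{corollary}

Indeed, in~(i), it follows from~(\ref{ham}) that $\vt\pm\k=\th_0\{1+o(1)\}+o(1)$ uniformly on $[0,1]$. We can thus take $b=1$, and $\Gamma$ is monotone in~$\vt$. In~(ii), $\k\to0$, and shifting $\vt$ by~$\k$ changes $\Gamma$ by a factor of at most~$e^\k$.

Part~(i) includes Haldane's formula $\pi_N\sim2\rho v_*/\omega$ whenever $\th_0\to\infty$. Part~(ii) applies at singular strategies, where $\rho$ and~$\rho'$ are $O(\d^2)$ and may have the same sign. Since $\Gamma\approx1+(2\th-\th')/6$ near the origin, it contains the `one third law' of Nowak {\it et al.}\ (2004), in the form $2\rho>\rho'$.

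The proofs rest on two propositions, which are established in Section~\ref{red}. Write $D^*:=1+\max_z\by_D(z)$.

\begin{proposition}\label{P1}
Assume {\rm(\ref{IC})}, and allow arbitrary traits and mutations. Fix $k$ and~$A$. Off an event of probability $O(N^{-A})$, the following hold until time~$N^A$, or until $y_D$ exceeds~$D^*$, with constants that depend on~$k$ but not on~$A$. First, $\|y(t)\|_{k+1}\le C$. Secondly, suppose that, on $[t_0,t]$, the drift of~$y$ differs from that in~{\rm(\ref{ode})}, for some trait~$z$, by at most~$\varsigma$ in~$\ell_k$, and that $\varsigma+\|y(t_0)-\by\|_k\le c$. Then
\[
 \|y(t)-\by\|_k\le Ce^{-c(t-t_0)}\|y(t_0)-\by\|_k+C(\varsigma+N^{-1/3}).
\]
If all the traits are within~$\d$ of~$z$, one can take $\varsigma=C\d$.
\end{proposition}

\begin{proposition}\label{P2}
There are constants $\e_0<1/2$, $K$ and~$C_1$ such that the following holds for $\d$ small and $N$ large. Let $\gg$ be the set of states with $\|y-\by\|_{K+2}\le\e_0$. Let $f$ be affine, with $\|f\|:=\max_{[0,1]}|f|\le|\th|+|\th'|+N\e$, and put
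\[
 \psi(p):=\int_0^p\exp\Bigl(-\int_0^tf\Bigr)dt,\qquad \eta:=\d^3+\e(1+|\th|+|\th'|+\|f\|)/N.
\]
Then there are functions $\f$, $W$, $P^+$ and~$P^-$, defined on~$\gg$ and at the states one jump away, with these properties.

\smallskip\noindent{\rm(a)} $0\le\f\le1$, $P^+\ge0$ and $P^-\le1$. All three are~$0$ if there are no mutants, and~$1$ if there are no residents. The jumps of~$\f$ are $O(N^{-1/2})$, and
\[
 |P^\pm-\f|\le\tfrac12\min(\f,1-\f)+C\eta W,\qquad c\min(\f,1-\f)\le W\le C.
\]
If both types are present, $W\ge c/N$.

\smallskip\noindent{\rm(b)} With one mutant, in a patch of size~$n$,
\[
 N\psi(P^\pm)=v_n+O\bigl(n^{2K}(\e+\|y-\by\|_K)\bigr).
\]
For a migrant, the same holds with $v_D$ for~$v_n$ and $1$ for~$n$.

\smallskip\noindent{\rm(c)} On $\gg$,
\[
 \pm\LL\psi(P^\pm)\le\psi'(P^\pm)\Bigl\{\frac{\omega\f(1-\f)}{2N}\bigl[\pm(\vt(\f)-f(\f))+C_1N\eta\bigr]-\eta W\Bigr\}.
\]
{\rm(d)} If $f=0$, and $U$ is increasing with $|U''|\le c\eta\e^{1/2}NU'$, then $\LL U(P^-)\ge\frac12U'(P^-)\eta W$ at the states of~$\gg$ with $\vt(\f)\ge\k$.

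\smallskip\noindent{\rm(e)} $\f\ge cx_M$ and $W\le W_0$. Here $W_0$ is a linear function of~$x$, determined by an integer $L\le1/\eta$, with $W_0\asymp x_M+\sum j(n\wedge L)^Kx_{nj}$ and $\LL W_0\le-cW_0+Cx_M$ on~$\gg$.
\end{proposition}

We take $\d_0$ so small that, by Proposition~\ref{P1}, the exit time~$\tau_\gg$ from~$\gg$ satisfies $\pr[\tau_\gg\le N^A]=O(N^{-A})$ for each~$A$. For small~$\e$, we have $\k\le N\e$ and $N^{-3/2}\le\eta\le C\e^2$. Also
\begin{equation}\label{kap}
 C_1N\eta=\k/4+C_1\e\|f\|,\quad\mbox{which is at most }\k\mbox{ if }\|f\|\le|\th|+|\th'|+\k.
\end{equation}

\medskip
\begin{proof}[Proof of Theorem~\ref{T1}]
If $\vt\ge\k-b$, take $f=-2b$. By (a), (c) and~(\ref{kap}), $|\psi(P^-)|\le e^{2b}$, and $\LL\psi(P^-)\ge ce^{-2b}N^{-5/2}$ on~$\gg$ while both types are present. Hence $\ex_x(\tau\wedge\tau_\gg)\le Ce^{4b}N^{5/2}$ for all $x\in\gg$. The Markov property, applied at multiples of twice this bound, gives $\pr[\tau\wedge\tau_\gg>e^{4b}N^3]\le2^{-c\sqrt N}$. If $\vt\le b-\k$, use $f=2b$ and~$P^+$ instead. In either case, $\tau\le e^{4b}N^3<\tau_\gg$ off an event of probability smaller than any power of~$N$.

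Now take $f=\vt+\k$. By (a), (c) and~(\ref{kap}), $\psi(P^+)$, stopped at $\tau\wedge\tau_\gg$, is a non-negative supermartingale. The probability of fixation before~$\tau_\gg$ is therefore at most $\psi(P^+(0))/\psi(1)$. Since $1/\psi(1)=\Gamma(\th+\k,\th'-\k)$, the upper bound follows from~(b). With $f=\vt-\k$, the stopped process $\psi(1)-\psi(P^-)$ is a non-negative supermartingale. The probability of loss before~$\tau_\gg$ is thus at most $1-\psi(P^-(0))/\psi(1)$, and the lower bound follows.
\end{proof}

\medskip For a fixed pair of traits, the limiting probabilities can be found exactly. If $\rho\le0$, then $\bb$ dies out, and the coupling below shows that the mutant is lost with probability tending to one.

\begin{theorem}\label{T2}
There are $\d_0>0$ and $C_2$ with the following property. Let $z\ne z'$ be fixed, with $\d\le\d_0$, $\rho\ge C_2\d^3$ and $|\rho'|\ge C_2\d^3$. Assume {\rm(\ref{IC})}, and start with one mutant migrant.

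\noindent{\rm(i)} If $\rho'<0$, then $\pi_N\to1-q$, and $\tau=O(\log N)$ in probability.

\noindent{\rm(ii)} If $\rho'>0$, then, for each $A>0$, both types are present at time~$N^A$ with probability tending to $1-q$, and the mutant has been lost with probability tending to~$q$.
\end{theorem}

\begin{proof}
By~(\ref{ham}), $|\rho+\rho'|\le C\d^2$. Hence, for $C_2$ large, $\d_0$ small and $N$ large, $\k\le f_0:=\frac14\min(\th,|\th'|)$, and $f_0$ is a fixed multiple of~$N$. Take $f=f_0$, and put $Z:=\exp(-f_0P^-)=1-f_0\psi(P^-)$. By~(c), $\LL Z\le0$ wherever $\vt(\f)\ge2f_0$. In case~(i), this is everywhere in~$\gg$. In case~(ii), it holds if $\f\le p_0:=\rho/\{2(\rho+\rho')\}$. In that case $p_0\ge c\d$ and $\eta\le C\d^3$. So, if $\f>p_0$, then (a) gives $P^-\ge p_0/8$ both before and after a jump, and $\LL Z\le CNe^{-f_0p_0/8}$. In both cases, therefore,
\begin{equation}\label{loss}
 \pr_x[\mbox{the mutant is lost before }N^A\wedge\tau_\gg]\le Z(x)+o(1),\qquad x\in\gg.
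\end{equation}
In case~(ii), the same argument with $f=-f_0$ and $\exp\{-f_0(1-P^+)\}$ shows that fixation by time~$N^A$ has probability~$o(1)$.

Next, consider the configuration formed by the mutant migrants and the patches holding mutants. While it stays in a fixed finite set, Proposition~\ref{P1} applies with $\varsigma=O(1/N)$. Hence $y\to\by$, and the transition rates of the configuration converge in~$\ell^1$ to those of~$\bb$. Matching the rates, as in [BL]~(2015, proof of Theorem~2.1), couples the two processes with probability tending to one, up to any finite stopping time of~$\bb$.

Since $L$ is bounded, we may take it to be constant, by passing to subsequences. Then $w:=NW_0$ is a fixed function of the configuration. Letting $N\to\infty$ in~(e) shows that, in~$\bb$, it has drift at most $-cw+Cn_M$, where $n_M$ is the number of migrants. Thus, for some $c'>0$, any period during which $\bb$ is alive and $n_M<c'w$ ends almost surely. Also $w\to\infty$ if $\bb$ survives, because, by (A1) and~(A2), the extinction probability is bounded below on each set $\{w\le M\}$. So, on survival, there is a first time at which $w\ge M$ and $n_M\ge c'w$. At that time, (a) and~(e) give $NP^-\ge(c-C\eta)w\ge cM/2$, so that $Z\le\exp(-cMf_0/2N)$. Applying~(\ref{loss}) and letting $M\to\infty$ shows that the probability of loss by time~$N^A$ tends to~$q$.

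It remains to bound $\tau$ in case~(i). Apply~(d) to
\[
 U(p):={\rm arsinh}(\Lambda p)+{\rm arsinh}(\Lambda(p-1)),\qquad\Lambda:=c\eta\e^{1/2}N\asymp N,
\]
with constants now depending on $z$ and~$z'$. By~(a), $P^-$ is within $CW$ of $\{0,1\}$, and $W\ge c/N$ before~$\tau$. Hence $U'(P^-)\ge c/W$ and $\LL U(P^-)\ge c$. As $U(P^-)=O(\log N)$, we obtain $\ex(\tau\wedge\tau_\gg)=O(\log N)$.
\end{proof}

\medskip Now let $d=1$, and suppose that, with probability~$u_N$, the trait of a newborn is displaced by~$\d_NY$. Here $Y$ is symmetric on $[-1,1]$, with no atom at~$0$. Put $\bar v:=\sum_nn\by_n(\l_nv_{n+1}+\beta_nv_D)>0$.

\begin{theorem}\label{T3}
Suppose that $\d_N\to0$, $\liminf N\d_N>0$, and $N^{-A}\le u_N=o(\d_N^2N^{-4})$ for some~$A$. Let all animals initially have trait~$z(0)$, and assume~{\rm(\ref{IC})}. Suppose that the solution of
\begin{equation}\label{can}
 \dot z=\ex(Y^2)\,\bar v(z)\,s(z)/\omega(z)
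\end{equation}
stays in the interior of~$\kk$ on $[0,T]$, with $s\ne0$. Then the largest distance from~$z(t)$ of a trait present at time $t/(Nu_N\d_N^2)$ tends to zero in probability, uniformly on $[0,T]$.
\end{theorem}

\begin{proof}
Stop the process if a trait leaves a small closed neighbourhood of the limiting path, on which $s\neq0$. The time horizon is polynomial in~$N$. While the bounds of Proposition~\ref{P1} hold, mutations occur at rate $O(Nu_N)$, so that there are $O(\d_N^{-2})$ of them. With probability $1-O(\d_N^{-2}N^4u_N)\to1$, no two are within $e^4N^3$ of each other. Apply Proposition~\ref{P1} and Theorem~\ref{T1}, with $b=1$, to the successive intervals between mutations. With probability tending to one, each mutant is lost or fixed within time~$e^4N^3$, and $\|y-\by(\tilde z)\|_k\to0$ uniformly for each~$k$, where $\tilde z$ is the current resident trait. Choose $k_N\to\infty$ and $\e_N\to0$ slowly, and stop also if $\|y-\by(\tilde z)\|_{k_N}>\e_N$. Since Theorem~\ref{T1} and Corollary~\ref{C1} hold along arbitrary sequences, they hold uniformly over the states allowed by this rule.

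We may therefore suppress mutation while two types are present. We may also delete these periods from the time axis, since their total length is $o(1/(Nu_N\d_N^2))$. Then $\tilde z$ jumps by~$\d_NY$ at the rate of such mutations, multiplied by their probability of fixation. Put $\Gamma_0(t):=t/(1-e^{-t})$. For each position, Corollary~\ref{C1}(i) gives
\[
 N\pi_N=v_*\Gamma_0(2N\d_NYs/\omega)+o(N\d_N).
\]
The proof of Theorem~\ref{T1}, with~(b), gives $N\pi_N\le Cn^{2K}N\d_N$ for a mutant born into a patch of any size~$n$, so we can sum over~$n$ by dominated convergence. Since $\Gamma_0(t)-\Gamma_0(-t)=t$ and $Y$ is symmetric, the drift of~$\tilde z$ is
\[
 Nu_N\d_N^2\{\ex(Y^2)\bar vs/\omega+o(1)\}.
\]
Its jumps are at most~$\d_N$, and occur at rate $O(Nu_N\d_N)$, so its martingale part has variance $O(\d_N)$ at the horizon. The right hand side of~(\ref{can}) is continuous and non-zero. The solution is thus unique, and the convergence follows.
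\end{proof}

\section{Establishing the reduction to one dimension}\label{red}

\subsection{A priori bounds}

\begin{lemma}\label{L1}
Let $K\ge0$ and $1\le L\le\infty$. There is a function~$V$ with $V(0)=0$ and $V(n)-V(n-1)\asymp(n\wedge L)^K$, for which the following holds. In any patch with $n\ge1$ occupants, and while $y_D\le D^*$, the transitions other than catastrophes give $V(n)$ a drift of at most $-cV(n)$. The constants do not depend on~$L$.
\end{lemma}

\begin{proof}
The total rates $b^\pm$ of increase and decrease satisfy $b^+\le Cn$ and $b^-\ge c_0n$, and $b^+\le b^--c_0n+C$ for $n\ge n_0$. For $n\ge n_1$, take the increments of~$V$ to be $V_n':=(n\wedge L)^K$. Since $V'_{n+1}\le(1+1/n)^KV'_n$, the drift $b^+V'_{n+1}-b^-V'_n$ is at most $(C-c_0n)V'_n\le-c_0nV'_n/2$, if $n_1$ is large. For $n<n_1$, take $V'_n:=C'V'_{n+1}$, with $C'$ so large that the drift is at most~$-1$. As $V(n)\asymp n(n\wedge L)^K$, the lemma follows.
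\end{proof}

\medskip Take $L=\infty$. Any chain describing a patch, if killed no later than when the patch empties, then has a semigroup of norm at most $Ce^{-ct}$ on~$\ell_k$, $k\ge1$. This remains true if some of the upward jumps are replaced by killing. The size chain is at~$0$ at time~$1$ with probability bounded below, starting from any bounded set. Harris' theorem (Hairer \& Mattingly 2011) says that such a minorization, together with the drift inequality, gives exponential contraction in the $V$-weighted norm, with constants depending only on those in the two conditions. So $\|\by\|_k\le C$, and $e^{tQ}$ has norm at most $Ce^{-ct}$ on the vectors in~$\ell_k$ with sum zero.

These semigroups are strongly continuous ([BL] 2012, Theorem~3.1), and their generators are bounded from $\ell_{k+1}$ to~$\ell_k$. A change of order~$\d$ in the traits, or in~$y_D$, changes a generator by $O(\d)$ in this norm. By Duhamel's formula, $\by$ is continuous in~$z$ in each~$\ell_k$, and $g(t)$ is continuous; the same argument applies to the quantities in~(\ref{som}). Assumption~(A3) and the lemma in the appendix now show that the linearization of~(\ref{ode}) has a semigroup~$S_t$ of norm at most $Ce^{-ct}$, on the perturbations in~$\ell_k$ that preserve $\sum_ny_n$. The remaining terms of~(\ref{ode}) are bounded and bilinear.

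\medskip
\begin{proof}[Proof of Proposition~\ref{P1}]
For $V\asymp n^{k'}$, the drift of $\sum V(n)y_n$ is at most $C-c\sum V(n)y_n$. By the maximal inequality for supermartingales, this sum stays below~$N^{2A}$ until time~$N^A$, with probability $1-O(N^{-A})$. Taking $k'$ large, we may thus suppose that all patch sizes are at most~$N^\alpha$, where $\alpha:=1/(16(k+3))$.

Let $M$ be the martingale part of~$y$. Its coordinates have jumps of size at most~$1/N$, occurring at total rate $O(N^{1+\alpha})$. By Freedman's (1975) exponential inequality, a coordinate oscillates by more than $N^{-2/5}$ in a given unit interval with probability at most $C\exp(-cN^{1/5-\alpha})$. Hence, off a negligible event, $\|M(t)-M(t')\|_{k+2}\le N^{-1/3}$ whenever $|t-t'|\le1$ and $t,t'\le N^A$. The drift inequality with $k'=k+1$ then gives $\|y(t)\|_{k+1}\le C$.

Integrating by parts over unit intervals gives $\|\int_{t_0}^tS_{t-t'}\,dM(t')\|_k\le CN^{-1/3}$. Duhamel's formula now bounds $m(t):=\|y(t)-\by\|_k$ by
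\[
 Ce^{-c(t-t_0)}m(t_0)+C\int_{t_0}^te^{-c(t-t')}m(t')^2\,dt'+C(\varsigma+N^{-1/3}).
\]
For small $m(t_0)+\varsigma$, the quadratic term is absorbed by Gronwall's inequality, at the cost of halving~$c$. If all traits are within~$\d$ of~$z$, the drifts differ by at most $C\d\|y\|_{k+1}$.
\end{proof}

\subsection{The deterministic equation}\label{det}

Write $z'=z+\d\hat z$, and give each participant~$a$ an indicator~$\iota_a$, equal to~$1$ for a mutant. Let $J$ run over the possible events, and also denote the resulting jump in~$Nx$. Its rate is $N\alpha_J(x)$, and the drift of~$x$ is $F:=\sum_J\alpha_JJ$. By~(A1),
\[
 \alpha_J=\sum_{i=0}^3\d^i\alpha_{iJ},\qquad F=\sum_{i=0}^3\d^iF_i,\qquad|\alpha_{iJ}|\le C\bar\alpha_J,
\]
where $\bar\alpha_J$ is obtained by replacing all rate functions by~$1$, and $i=3$ is the Taylor remainder. For $i\le2$, the coefficient of~$\d^i$ in a rate function is a polynomial of degree at most~$i$ in the indicators. We write $D_iG:=DG\cdot F_i$. Let $\ee_0$ and~$\ee_1$ be the subspaces on which there are no mutants and no residents, respectively. Every $F_i$ is tangent to both.

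The neutral equation $\dot x=F_0(x)$ is best studied through the factorial moments
\[
 m^l_n:=\sum_jx_{nj}(j)_l/(n)_l\quad(n\ge l),\qquad m^1_D:=x_M,\qquad m^0:=y.
\]
Here $y$ satisfies~(\ref{ode}). Using $(j+1)_l-(j)_l=l(j)_{l-1}$, we find that, for $l\ge1$,
\begin{align}
 \dot m^l_n&=\l^{(l)}_{n-1}m^l_{n-1}+(n+1)\hat\mu_{n+1}m^l_{n+1}-\{n\l_n+n\hat\mu_n+y_D\s_n+\gamma_n\}m^l_n\nonumber\\
 &\qquad+\frac ln\{(l-1)\l_{n-1}+\s_{n-1}m^1_D\}m^{l-1}_{n-1},\label{mom}\\
 \dot m^1_D&=\sum_nn\hat\beta_nm^1_n-\Bigl(\zeta+\sum_n\s_ny_n\Bigr)m^1_D,\nonumber
\end{align}
where
\[
 \l^{(l)}_n:=\{(n+l)\l_n+y_D\s_n\}\frac{n+1-l}{n+1}\le n\l_n+y_D\s_n.
\]
The first line of~(\ref{mom}) is thus the forward equation of a killed size chain. The subspaces $\ee_0$ and~$\ee_1$ correspond to the solutions $m^l=0$ and $m^l=y$.

Let $\xi:=(y,m^1,m^2,m^3)$ and $\langle\xi\rangle:=1+\sum_{l=1}^3\|m^l\|_k^{1/l}$. We allow $\xi$ to be complex, always with $\sum_ny_n=1$. For complex~$p$, let $\bar\xi(p)$ be the stationary solution with $y=\by$ and $m^1=p\by$. Its component $\bar m^l(p)$ is a polynomial of degree at most~$l$. For $p\in[0,1]$, these are the moments of the neutral equilibrium~$\bar x(p)$ in which each settler is independently a mutant with probability~$p$. There, the indicators of the participants in an event have means~$p$ and covariances $p(1-p)r_{ab}$.

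\begin{lemma}\label{L2}
Let $k\ge1$. If $\|y-\by\|_k$ is small enough, the neutral equations have a mild solution $T_t\xi=(y(t),m^l(t))$, holomorphic in~$\xi$. There is a holomorphic function
\[
 \Phi(\xi)=v_D(y)m^1_D+\sum_nnv_n(y)m^1_n,\qquad|\Phi|\le C\|m^1\|_k,
\]
constant along solutions, such that
\[
 \|y(t)-\by\|_k\le Ce^{-ct}\|y-\by\|_k,\qquad\|m^l(t)-\bar m^l(\Phi(\xi))\|_k\le Ce^{-ct}\langle\xi\rangle^l.
\]
We have $\Phi=1$ if $m^1=y$, and $v_*(\by)=v_*$. For $y\ge0$, $v_D(y)\ge c$ and $v_n(y)\ge cn^{-k_0}$, where $k_0$ does not depend on~$k$.
\end{lemma}

\begin{proof}
The statement about $y(t)$ follows from the exponential decay of~$S_t$, by contraction. Holomorphy, here and below, holds because the Picard iterates are polynomials, converging locally uniformly.

At $y=\by$, the system for~$m^1$ has the form treated in the appendix, with a non-negative kernel~$g_1$. Since $m^1=\by$ is a stationary solution, $\hat g_1(0)=a$. Its semigroup therefore converges exponentially fast to the projection $m^1\mapsto(v_Dm^1_D+\sum nv_nm^1_n)\by$. For general~$y$, the generator is perturbed by a bounded operator, of norm at most $Ce^{-ct}\|y-\by\|_k$. Gronwall's inequality bounds $\|m^1(t)\|_k$ by $C\|m^1\|_k$. Duhamel's formula then shows that $m^1(t)$ converges exponentially fast to a multiple of~$\by$, and we call the multiplier~$\Phi$. For $l=2$, and then $l=3$, the homogeneous part of~(\ref{mom}) is a small bounded perturbation of an exponentially stable one. The source is bounded by $C\langle\xi\rangle^l$, and is within $Ce^{-ct}\langle\xi\rangle^l$ of its limit. This gives the stated convergence.

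For $y\ge0$, the system for~$m^1$ preserves positivity, so that $v_*(y)\ge0$. Since $\by_D>0$, migrants are produced at some size~$n$ with $\by_n>0$. This size can be reached from~$1$ by upward jumps, so $v_1>0$. By continuity, $v_1(y)\ge c$ and $v_D(y)\ge c$ near~$\by$. Finally, the chain in~(\ref{mom}) with $l=1$ is killed at a bounded rate. Without killing, and started at~$n$, it reaches~$1$ by time $t=C\log(n+1)$ with probability at least~$1/2$, by Lemma~\ref{L1}. Hence, if $m^1(0)$ is the $n$-th coordinate vector, $m^1_1(t)\ge\frac12e^{-Ct}$. Thus $nv_n(y)\ge v_1(y(t))m^1_1(t)$ is bounded below by a power of~$1/n$.
\end{proof}

\medskip For $l\le3$, let $\aa_l$ be the class of functions $G(\xi)$ that, for some $k$ and some $\e_1>0$, are holomorphic in $\{\|y-\by\|_k<\e_1\}\times\ell_k^3$, with $|G|\le C\langle\xi\rangle^l$. All constants are to be uniform in $z$ and~$\hat z$. We regard such a~$G$ also as a function of~$x$, and call it {\it null\/} if it vanishes on $\ee_0\cup\ee_1$. Define
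\[
 \bar G(p):=G(\bar\xi(p)),\qquad\rr G(\xi):=\int_0^\infty\{G(T_t\xi)-\bar G(\Phi(\xi))\}\,dt.
\]

\begin{lemma}\label{L3}
Let $G\in\aa_l$.

\noindent{\rm(i)} $\bar G$ is a polynomial of degree at most~$l$, $\rr G\in\aa_l$, and $D_0\rr G=\bar G(\Phi)-G$ on~$\ell_{k+1}$. If $G$ is null, so is~$\rr G$.

\noindent{\rm(ii)} If $G$ is constant on $\ee_0$ and on~$\ee_1$, and $1\le i\le\min(2,3-l)$, then $D_iG$ is a null element of~$\aa_{l+i}$.

\noindent{\rm(iii)} $G_3:=\frac12\sum_J\alpha_{0J}D^2\Phi[J,J]$ and $G_4:=\sum_J\alpha_{0J}(D\Phi\cdot J)^2$ are null elements of $\aa_1$ and~$\aa_2$, respectively.
\end{lemma}

\begin{proof}
Reduce~$\e_1$. Cauchy's estimates, on balls of radius $\langle\xi\rangle^{l'}$ in the variable~$m^{l'}$, bound the derivative of~$G$ in~$m^{l'}$ by $C\langle\xi\rangle^{l-l'}$, for $0\le l'\le l$. By Liouville's theorem, $G$ does not depend on $m^{l'}$ for $l'>l$, and $\bar G$ is a polynomial of degree at most~$l$. Lemma~\ref{L2} now bounds the integrand in~$\rr G$ by $Ce^{-ct}\langle\xi\rangle^l$. Differentiating $\rr G(T_t\xi)$ at $t=0$ gives the identity in~(i), and nullity follows from the invariance of $\ee_0$ and~$\ee_1$.

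For~(ii), the change in~$m^{l'}$ caused by an event is a polynomial of degree at most~$l'$ in the indicators. Multiply it by the coefficient of~$\d^i$ in the rate, and sum over the actors in a patch. The result is a symmetric polynomial of degree at most $l'+i$ in the indicators of the occupants, and hence a combination of the ratios $(j)_{l''}/(n)_{l''}$ with $l''\le l'+i$. Its coefficients are determined by its values at $j\le3$, and so grow at most polynomially in~$n$. For a settlement, one also splits off the indicator of the migrant; averaging over~$x$ then gives terms $y_Dm^{l''}_n$ and $m^1_Dm^{l''-1}_n$. Thus the $m^{l'}$-component of~$F_i$ is a polynomial in~$\xi$, bounded by $C\langle\xi\rangle^{l'+i}$ after increasing the index~$k$ in~$\langle\xi\rangle$. Combining this with the derivative bounds gives $D_iG\in\aa_{l+i}$. It is null because $F_i$ is tangent to $\ee_0$ and~$\ee_1$.

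For~(iii), split $J$ into its effect~$J_y$ on~$y$, which does not involve the indicators, and its effect~$J_m$ on~$m^1$, which is linear in them. Since $\Phi$ is linear in~$m^1$,
\[
 D\Phi\cdot J=\Phi_yJ_y+\Phi_mJ_m,\qquad D^2\Phi[J,J]=\Phi_{yy}[J_y,J_y]+2\Phi_{ym}[J_y,J_m].
\]
Here $\Phi_y$ and $\Phi_{yy}$ are $O(\langle\xi\rangle)$, and the other derivatives are bounded. The count of degrees in~(ii) again applies. At a point of~$\ee_i$, all jumps of positive rate are parallel to~$\ee_i$, which gives nullity.
\end{proof}

\medskip Now define
\[
 G_1:=D_1\Phi,\quad H_1:=\rr G_1,\quad G_2:=D_2\Phi+D_1H_1,\quad H_i:=\rr G_i\ \ (i=2,3,4).
\]
All are null, with $G_1\in\aa_2$ and $G_2\in\aa_3$. So each $\bar G_i$ is divisible by $p(1-p)$. In particular, $\bar G_3=0$, and $\bar G_2(p)/\{p(1-p)\}$ is affine.

We can compute $\bar G_1$ and~$\bar G_4$. By Lemma~\ref{L2}, $\Phi-p$ is obtained from~$\Phi$ by substituting $m^1-py$ for~$m^1$, and this vector vanishes at~$\bar x(p)$. Hence $D\Phi\cdot J=\sum_b(\iota_b-p)\D_{Eb}$ at~$\bar x(p)$. The first order term in the rate is $\sum_a\iota_a\hat z\cdot\nabla_a\alpha_E$. Taking expectations gives
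\[
 \bar G_1(p)=(s\cdot\hat z)\,p(1-p),\qquad\bar G_4(p)=\omega\,p(1-p).
\]
In particular, $C\ge\omega\ge\by_D\zeta v_D^2\ge c$.

Fix $k\ge k_0$ and~$\e_1$ that serve for $\Phi$ and for all the $G_i$ and~$H_i$, and set $K:=13(k+1)$. For $1\le L\le\infty$, let
\[
 h_0:=x_M+\sum j(n\wedge L)^Kx_{nj},\qquad h_1:=x_R+\sum(n-j)(n\wedge L)^Kx_{nj}.
\]
Consider $x\ge0$, with $\|y-\by\|_k\le\e_1/2$ and $\|y\|_{K+2}\le C$, and with no patch larger than~$L$. Let $G$ be holomorphic and bounded on the relevant bounded set, and constant on $\ee_0$ and on~$\ee_1$. We shall repeatedly use the estimate
\begin{equation}\label{basic}
 \sum_J\bar\alpha_J\,|D^lG[J,\ldots,J]|\le Ch_i,\qquad i=0,1,\quad1\le l\le3.
\end{equation}
It holds also for products of such derivatives, of total order at most~$3$. When $L^k/N$ is small, they may be evaluated anywhere between $x$ and $x+J/N$.

To see this for $i=0$, note that $|D^lG[J,\ldots,J]|\le C(n+1)^{kl}$, by Cauchy's estimates. This deals with the events that have a mutant participant. For the others, $J$ is parallel to~$\ee_0$, so that the derivative vanishes on~$\ee_0$. Since $x$ is within $Ch_0$ of~$\ee_0$, the bound gains a factor~$h_0$, and it can be summed because $\|y\|_{3k+1}\le C$. The case $i=1$ is the same. Similarly, $|G|\le Ch_i$ if $G$ is null.

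Put $\Psi:=\Phi+\d H_1+\d^2H_2$. Since $D_0\Phi=0$, Lemma~\ref{L3}(i) and~(\ref{basic}) give
\begin{equation}\label{nf}
 D\Psi\cdot F=\d\bar G_1(\Phi)+\d^2\bar G_2(\Phi)+O(\d^3h_i)=\Phi(1-\Phi)S(\Phi)+O(\d^3h_i),
\end{equation}
where $S$ is affine, and $S=s\cdot(z'-z)+O(\d^2)$ on $[0,1]$.

We identify~$S$ from its values at the endpoints, taking $L=\infty$. The linearization of~$F$ at~$\bar x(0)$, in the coordinates that involve mutants, is the equation for the mean of~$\bb$. It has the form treated in the appendix, with a kernel $g_2\ge0$ and a constant~$a_2$, which reduce to $g_1$ and~$a$ when $\d=0$. The parameter~$\rho$ solves $\rho+a_2=\hat g_2(\rho)$. By Duhamel's formula, $\hat g_2-\hat g_1=O(\d)$ near~$0$. As $w+a_2-\hat g_2(w)$ has slope at least~$1$ for real~$w$, the root exists and is $O(\d)$.

The corresponding eigenvector~$\chi_\rho\ge0$ has $M$-coordinate~$1$. Its patch coordinates are obtained by applying the resolvent of the killed patch chain to the vector of settlement rates, so it is bounded in every~$\ell_{k'}$. Subtract its total patch mass from the coordinate $x_{00}$, noting that $\by_0>0$. Now apply~(\ref{nf}) at $\bar x(0)+t\chi_\rho$, divide by~$t$, and let $t\downarrow0$. Since $F(\bar x(0))=0$ and $\Psi$ vanishes on~$\ee_0$, this gives
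\[
 \rho\,D\Psi\cdot\chi_\rho=S(0)\,D\Phi\cdot\chi_\rho+O(\d^3).
\]
Here $D\Phi\cdot\chi_\rho\ge v_D\ge c$ and $D\Psi\cdot\chi_\rho=D\Phi\cdot\chi_\rho+O(\d)$. Hence $S(0)=\rho+O(\d|\rho|+\d^3)$. For small~$\d$, the mutant's equilibrium~$\by(z')$ also lies in the domain of~(\ref{nf}), and the same argument there gives $S(1)=-\rho'+O(\d|\rho'|+\d^3)$. This proves~(\ref{ham}), and shows that
\begin{equation}\label{Sth}
 S(p)=\omega\vt(p)/2N+O(\eta),\qquad0\le p\le1.
\end{equation}

\subsection{The martingale approximation}

We now prove Proposition~\ref{P2}. Write $\sum^\circ$ for a sum over events, weighted by their rates, and $\D$ for the increment at an event. Put $\Lambda:=1+\|f\|\le CN\e$, and note that $c\e^3\le\eta\le C\e^2$ and $\e\Lambda/N\le\eta$. Define
\[
 \Theta:=\Psi+H_3/N-f(\Phi)H_4/2N.
\]
Then $\Theta-\Phi$ is null and $O(\e)$. At a state to which~(\ref{basic}) applies, Taylor's formula gives, for $i=0,1$,
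\begin{gather*}
 \LL\Theta=D\Theta\cdot F+G_3/N+O(\e h_i/N),\\
 {\textstyle\sum^\circ}(\D\Theta)^2=G_4/N+O(\e h_i/N),\qquad{\textstyle\sum^\circ}|\D\Theta|^l=O(h_iN^{1-l}),\quad l=1,2,3.
\end{gather*}
We have $D_0H_3=-G_3$ and $D_0\{f(\Phi)H_4\}=f(\Phi)\{\omega\Phi(1-\Phi)-G_4\}$. With (\ref{nf}) and~(\ref{Sth}), it follows that
\begin{equation}\label{key}
 \LL\Theta-\tfrac12f(\Phi){\textstyle\sum^\circ}(\D\Theta)^2=\frac{\omega\Phi(1-\Phi)}{2N}\{\vt(\Phi)-f(\Phi)\}+O(\eta h_i).
\end{equation}

The jumps of~$\Theta$ in large patches are too big to be exponentiated, so we truncate. Take $L:=\lceil\eta^{-1/(12(k+1))}\rceil$, which is large when $\e$ is small, and satisfies
\begin{equation}\label{Lb}
 L^{k+1-K}\le\eta,\qquad L^{2k+2}+\eta L^{K+1}\le C\e^{-1/2}.
\end{equation}
Let $\Pi x$ be obtained from~$x$ by emptying all patches of size greater than~$L$, and define $P:=\Theta\circ\Pi$ and $\f:=\Phi\circ\Pi$. On~$\gg$, we have $\|\Pi y-y\|_k\le C\eta$, so (\ref{basic}) applies at~$\Pi x$ if $\e_0$ is small. All jumps of $P$ and~$\f$ are at most $CL^k/N$.

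The sums $\sum^\circ$ for~$P$ at~$x$ and for~$\Theta$ at~$\Pi x$ differ only through the events in patches that have size at least~$L$ in~$x$. These events contribute at most
\begin{equation}\label{exc}
 CL^{k+1-K}h_i\le C\eta h_i
\end{equation}
to $\sum^\circ|\D P|$, and to $\sum^\circ|\D\Theta|$ at~$\Pi x$. Indeed, take $i=0$. The total rate of the events is $O(NL^{-K})$, and those whose effect on~$\Pi x$ is parallel to~$\ee_0$ produce increments $O(L^kh_0/N)$. Each of the others has a mutant as actor, or occurs in a patch of size $L$ or $L+1$ that holds a mutant, and their total rate is $O(NL^{1-K}h_0)$. Since $\Lambda|\D P|\le1$, we conclude that (\ref{key}) holds with $P$ and~$\f$ for $\Theta$ and~$\Phi$, and that
\begin{equation}\label{rest}
 {\textstyle\sum^\circ}|\D P|\le Ch_i,\qquad{\textstyle\sum^\circ}\{\Lambda\e(\D P)^2+\Lambda^2|\D P|^3\}\le C\eta h_i.
\end{equation}

Next, we absorb the error $\eta h_i$. With $V$ from Lemma~\ref{L1}, let
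\[
 W_0:=\sum_nV(n)m^1_n+c_1x_M\asymp h_0,
\]
define $W_1\asymp h_1$ in the same way for the residents, and put $W:=\min(W_0,W_1)$. Call a catastrophe {\it large\/} if the patch has more than $L$ occupants. Such an event leaves $P$ unchanged, and cannot increase $W_0$ or~$W_1$. From now on, large catastrophes are omitted from~$\sum^\circ$.

In a patch with $j$ mutants, a birth, death or move changes $jV(n)/n$ by $O(V(n)/n)$ if the actor is a mutant, and by $O(jV(n)/n^2)$ if not. Hence, on~$\gg$,
\begin{equation}\label{Wj}
 |\D W_i|\le CL^{K+1}/N,\qquad N\sum_J\bar\alpha_J|\D W_i|\le CW_i.
\end{equation}
With neutral rates, (\ref{mom}) and Lemma~\ref{L1} bound the drift of $\sum V(n)m^1_n$ by $-c\sum V(n)m^1_n+Cx_M$. The drift of~$x_M$ is at most $C\sum nm^1_n$. By~(\ref{Wj}), selection adds at most $C\d W_0$. So, for $c_1$ and~$\d$ small,
\begin{equation}\label{Wd}
 {\textstyle\sum^\circ}\D W_0\le-cW_0+Cx_M,
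\end{equation}
and likewise for $W_1$ and~$x_R$.

Suppose that $W_0\le W_1$. Then $h_1\ge cy_D\ge c$. Patches larger than~$n_2$ contribute at most $C/n_2$ to~$h_1$, since $\|y\|_{K+2}\le C$. Taking $n_2$ to be a large constant, the lower bounds in Lemma~\ref{L2} give $1-\f\ge c$, as well as $x_M\le C\f$. By symmetry, whichever~$i$ attains the minimum in~$W$,
\begin{equation}\label{Wd2}
 {\textstyle\sum^\circ}\D W_i\le-cW+C\f(1-\f).
\end{equation}

Define $P^\pm:=P\pm C_3\eta W$, with $C_3$ to be chosen, and fix a state in~$\gg$ and a minimizing~$i$. As $\psi$ is increasing, replacing $W$ by~$W_i$ and omitting the large catastrophes can only increase $\pm\LL\psi(P^\pm)$. The remaining increments are $\D P\pm C_3\eta\D W_i$. By (\ref{Lb}) and~(\ref{Wj}), both terms are at most $CC_3\e^{-1/2}/N\le CC_3\e^{1/2}/\Lambda$. On $[-1,2]$, we have $\psi''=-f\psi'$ and $|\psi'''|\le C\Lambda^2\psi'$. Also $f(P^\pm)=f(\f)+O(\Lambda\e)$, once $C_3\eta\le\e$. For small~$\e$, the increment of~$\psi$, divided by $\psi'(P^\pm)$, is therefore
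\begin{align*}
 &\D P-\tfrac12f(\f)(\D P)^2+O\bigl(\Lambda\e(\D P)^2+\Lambda^2|\D P|^3\bigr)\\
 &\qquad\pm C_3\eta\,\D W_i+O\bigl(C_3^2\e^{1/2}\eta|\D W_i|\bigr).
\end{align*}
Summing, and using (\ref{key}), (\ref{rest}), (\ref{Wj}) and~(\ref{Wd2}), we obtain
\[
 \pm\frac{\LL\psi(P^\pm)}{\psi'(P^\pm)}\le\f(1-\f)\Bigl\{\pm\frac{\omega(\vt-f)(\f)}{2N}+CC_3\eta\Bigr\}+(C-cC_3+CC_3^2\e^{1/2})\eta W,
\]
where $c$ and~$C$ do not depend on~$C_3$. Choosing $C_3:=(C+2)/c$, and then $\e$ small, proves~(c).

If $f=0$ and $\vt(\f)\ge\k$, the same calculation shows that the increments of $P-C_3\eta W_i$ have $\sum^\circ\D\ge\eta W$ and $\sum^\circ\D^2\le C\e^{-1/2}W/N$. Taylor's formula for~$U$ gives~(d). Part~(e) follows from (\ref{Wd}) and Lemma~\ref{L2}.

For~(a), Lemma~\ref{L2} shows that $0\le\f\le1$, and that the distance in~$\ell_k$ from $\Pi x$ to~$\ee_i$ is at most $CL^{2k}|\f-i|$. Since $\Theta-\Phi$ is null, (\ref{Lb}) gives
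\[
 |P-\f|\le C\e L^{2k}\min(\f,1-\f)\le C\e^{1/2}\min(\f,1-\f).
\]
Thus $0\le P\le1$. The other statements follow from $|\f-i|\le Ch_i$ and the definition of~$W$.

Finally, with one mutant in a patch of size~$n$, we have $|P^\pm-\f|\le C\e W\le C\e n^K/N$. If $n\le L$, then $N\f=v_n(\Pi y)=v_n+O(n^k(\|y-\by\|_k+\eta))$. If $n>L$, then $\f=0$, and $v_n\le C\le C\e n^K$. Moreover $\Lambda|P^\pm|\le C\min(\e n^K,1)$, by~(\ref{Lb}), and $\psi(P^\pm)=P^\pm\{1+O(\Lambda|P^\pm|)\}$. A mutant migrant is treated in the same way. This gives~(b), and completes the proof of Proposition~\ref{P2}.

\begin{remark}
{\rm The results concern clonal reproduction, one class of occupants, a stable resident equilibrium and nearby traits. They do not describe the long term fate of a distant mutant. Theorem~\ref{T2} leaves out the pairs for which a fitness is $O(\d^3)$, where third order terms matter. The upper bound on~$u_N$ in Theorem~\ref{T3} is more restrictive than that of Baar, Bovier \& Champagnat (2017) for well mixed populations, and no attempt has been made to optimize it.}
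\end{remark}

\section{Examples}\label{exs}

\subsection{Example 1: Altruism}

Assumption~(A3) is easily checked when $\s_n$ and~$\gamma_n$ are non-increasing and $n\hat\beta_n$ is non-decreasing. The size chain is then stochastically monotone, so that $g\ge0$, and $\chi$ has no zero in the right half plane if and only if $\chi(0)>0$. Now $-\chi(0)$ is the derivative, at~$\by_D$, of the net production of migrants in~(\ref{ode}), when the patch sizes are given their stationary distribution for the current~$y_D$. So (A3) asks only that this function should cross zero with negative slope.

For an explicit case, let $\l<\mu$, $\s$ and~$\zeta$ be positive constants, with $\gamma=\nu=0$, and take $\kk=[0,1]$. An occupant with trait~$z_1$, in a patch with mean trait~$\bar z$, produces migrants at rate
\[
 \beta_n=(\beta-{\sf c}z_1+{\sf b}\bar z)/n,\qquad{\sf b}\ge0,\quad0\le{\sf c}\le\beta.
\]
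Patch sizes are negative binomial, and hence unbounded. With $\beta(z):=\beta+({\sf b}-{\sf c})z$, the net production is
\[
 \beta(z)\{1-(1-\l/\mu)^{\s y_D/\l}\}-(\s+\zeta)y_D.
\]
This is strictly concave, so (A1)--(A3) hold whenever $\beta(z)\s\log\{\mu/(\mu-\l)\}>\l(\s+\zeta)$ on $[0,1]$. Solving~(\ref{mom}) with $l=2$ gives $r_n=r:=\l/(\l+\s\by_D)$, and (\ref{som}) becomes
\[
 s=v_D\sum_{n\ge1}\by_n\Bigl\{{\sf b}\,\frac{1+(n-1)r}n-{\sf c}\Bigr\}.
\]
Suppose that the benefit, weighted by relatedness in this way, exceeds the cost. By Theorem~\ref{T2}, a slightly more altruistic mutant then takes over the whole metapopulation, with probability tending to $1-q>0$, in a time of order at most $\log N$.

\subsection{Example 2: Dispersal in the model of Metz \& Gyllenberg (2001)}

Let an occupant of a patch of size~$n$ give birth at rate~$l_n$, the offspring dispersing with probability~$z_{n\wedge d}$, and let the other rates be independent of the traits. Then $\l_n=l_n(1-z_{n\wedge d})$ and $\beta_n=l_nz_{n\wedge d}$. For $n<d$, the $n$-th component of~$s$ is
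\[
 s_n=n\by_nl_n\bigl[v_D-v_{n+1}-\{1+(n-1)r_n\}(v_{n+1}-v_n)\bigr].
\]
The first two terms compare the prospects of an offspring that leaves with those of one that stays. The last is the effect of its staying on the mother and her relatives. Under (A1)--(A3), Corollary~\ref{C1} converts this gradient into the fixation probability of a small change in the dispersal rule.

\section*{Appendix}

Let $B$ generate a strongly continuous semigroup on a Banach space, with $\|e^{tB}\|\le Ce^{-ct}$. For a bounded vector~$b$, a bounded functional~$\varrho$ and $c\le a\le C$, consider
\[
 \dot u=Bu+u_Db,\qquad\dot u_D=\varrho(u)-au_D.
\]
Put $g(t):=\varrho(e^{tB}b)$ and $\chi(w):=w+a-\hat g(w)$. Suppose that $a$ and $g(t)$ depend continuously on a parameter in a compact set, and that the bounds are uniform.

\medskip\noindent{\bf Lemma.} {\it {\rm(i)} If $\chi$ has no zero in ${\rm Re}\,w\ge0$, solutions decay exponentially fast. {\rm(ii)} If $g\ge0$ and $\hat g(0)=a$, they converge exponentially fast to the stationary solution with
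\[
 u_D=\Bigl\{u_D(0)+\int_0^\infty\varrho(e^{tB}u(0))\,dt\Bigr\}\Big/\chi'(0).
\]
The estimates are uniform in the parameter, and linear in the norm of the initial value.}

\medskip
\begin{proof}
Eliminating~$u$ gives
\[
 u_D(t)=\phi(t)u_D(0)+\int_0^t\phi(t-t')\,\varrho(e^{t'B}u(0))\,dt',\qquad\hat\phi=1/\chi.
\]
In case~(ii), a zero of~$\chi$ in ${\rm Re}\,w\ge0$ satisfies $|w+a|\le a$, so that $w=0$. It is simple, since $\chi'(0)=1+\int tg(t)\,dt\ge1$. The function $\chi(w)$ in~(i), and $\chi(w)/w$ in~(ii), is jointly continuous in~$w$ and the parameter, and $\chi(w)\sim w$ uniformly at infinity. By compactness, it is bounded away from zero in ${\rm Re}\,w\ge-c'$, for some $c'>0$. Since $1/\chi(w)-1/(w+a)=O(|w|^{-2})$, the inversion contour can be moved to ${\rm Re}\,w=-c'$. This gives $\phi(t)=O(e^{-c't})$ in~(i), and $\phi(t)=1/\chi'(0)+O(e^{-c't})$ in~(ii). The statements for $u_D$, and then for~$u$, follow.
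\end{proof}

\end{document}
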